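# Self-synchronization from Random Phases in the Lugiato–Lefever Phase Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse formation in a strongly pumped Kerr resonator has been described by a model in which the comb phases interact in triples. Its aligned states are locally stable, but their emergence from disordered phases has so far rested on simulations. We prove that independent, uniformly distributed phases converge to an aligned state with probability tending to one as the number $N$ of sideband pairs grows. The result holds for every positive, Lipschitz, non-increasing spectral envelope, including flat, exponential and sech envelopes. Locking is abrupt and occurs at a deterministic time of order $(N\ln N)^{-1/2}$. We identify the exact prefactor as the shortest blow-up time of a band-limited quadratic equation.

## I. Introduction

An ordered state can be stable and yet never appear. To explain spontaneous synchronization, one must also show that a disordered population finds that state. For frequency combs this is the question of self-starting: does a pulse emerge from random modal phases?

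Following Wen *et al.* [1], Taheri *et al.* [2] reduced the Lugiato–Lefever equation (LLE) to a ternary phase model. They found its aligned fixed points and determined their linear stability, in closed form for a flat spectrum and numerically for an exponential one. Their simulations from random phases always ended in alignment. DeTal, Taheri and Wiesenfeld [3] noted the gradient structure of the model and suggested, from simulations, that almost all initial conditions synchronize. They also observed that the coupling vanishes to linear order about the incoherent state, and left its nonlinear analysis open. The same type of potential appears in bispectrum inversion [4], where spurious local optima are known for some amplitudes [5]. The gradient structure alone therefore does not settle the question.

In this paper we show that the basin of the aligned states fills asymptotically all of phase space, and we find the locking time. One spike of the random waveform outgrows the others and recruits the comb. This picture is familiar from the fluctuation theory of mode-locked lasers [6]. Our decomposition of the initial field into clusters follows an idea of Sen and Virág for random Toeplitz matrices [7], and the late stage uses the Möbius maps behind the Ott–Antonsen reduction [8]. The main task is to control the nonlinear competition between spikes and to exclude ties.

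## II. Reduction of the Phase Model

Let $A$ be even, positive and Lipschitz on $[-1,1]$, and non-increasing on $[0,1]$. The sideband amplitudes are $a_k=A(k/N)$. With equal centered phase averages, as in the stability analysis of [2], the model is

$$\frac{d\Delta_k}{d\tau}=g\sum_{l=k-N}^{N}\frac{a_la_{k-l}}{a_k}\sin(\Delta_l+\Delta_{k-l}-\Delta_k),\tag{1}$$

where $1\le k\le N$, $\Delta_{-k}=-\Delta_k$, $\Delta_0=0$ and $g>0$. Equivalently, $a_k^2\,d\Delta_k/d\tau=g\,\partial_kV$, with

$$V=\sum_{j,k\ge1,\ j+k\le N}a_ja_ka_{j+k}\cos\sigma_{jk},\qquad \sigma_{jk}=\Delta_j+\Delta_k-\Delta_{j+k}.\tag{2}$$

The coherence $\mathcal C=V/\max V$ never decreases. It equals one exactly on the aligned states $\Delta_k=s_0k$.

Spatial integrals use the measure $dx/2\pi$, $\|\cdot\|$ is the $L^2$ norm, and $v_y=v(\cdot-y)$. Let PW be the space of real functions $v=\int_{-1}^1\hat v(p)e^{ipx}dp$ with $\hat v\in L^2$, and let $P$ be the orthogonal projection onto it. An isolated spike will be shown to follow

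$$\partial_Tv=\tfrac12P(v^2).\tag{3}$$

Write $S_T$ for this flow and $\mathcal T(v)$ for its blow-up time, and define

$$T_A=\inf\{\mathcal T(v):\|v\|_A\le1\},\qquad \|v\|_A^2=\int_{-1}^1|\hat v/A|^2dp.\tag{4}$$

**Theorem.** *Fix $A$ and $\eta>0$. Let $\Delta_1(0),\dots,\Delta_N(0)$ be independent and uniform, and put*

$$\tau_*=\frac{T_A}{g\sqrt{2N\ln N}}.$$

*With probability tending to one as $N\to\infty$:*

1. *the solution of (1) converges to an aligned state;*
2. *$|\mathcal C|\le\eta$ for $\tau\le(1-\eta)\tau_*$, and $\mathcal C\ge1-\eta$ for $\tau\ge(1+\eta)\tau_*$.*

The proof uses the scales $\ell=\sqrt{2\ln N}$, $K=\ell^{1/10}$ and $\rho=e^{(\ln\ell)^2}$. Constants $c,C>0$ are independent of $N$ and may change from line to line. The symbol $\delta$ denotes any bound $C\ell^{-c}$. *Negligible* means smaller than every power of $1/\ell$.

On the circle of length $2\pi N$, the functions $\varphi_k=N^{-1/2}e^{ikx/N}$, $0<|k|\le N$, are orthonormal. Let $\Pi$ project onto their span. Set

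$$t=g\sqrt N\,\tau,\quad \omega_k=e^{i\Delta_k},\quad U=\sum a_k\omega_k\varphi_k,\quad H_k=\langle U^2,\varphi_k\rangle,\quad h=\max_k|H_k|/a_k.$$

Then $\int U^3=6V/\sqrt N$, so $|\mathcal C|\le C\|U\|_\infty/\sqrt N$. Equation (1) becomes

$$\dot U=\Pi_\omega(U^2),\qquad \Pi_\omega w=\tfrac12\sum(w_k-\omega_k^2\bar w_k)\varphi_k.\tag{5}$$

Band-limited functions on the line or circle satisfy $\|w\|_\infty\le\sqrt2\|w\|$. If $\hat v$ is Lipschitz on $[-1,1]$, its periodic counterpart is $v^N=N^{-1/2}\sum\hat v(k/N)\varphi_k$. Summation by parts and Riemann sums give, for $|x|\le\pi N$,

$$|v|+|v^N|\le C/(1+|x|),\qquad |v-v^N|\le C(1+|x|)/N.\tag{6}$$

Two inequalities control the difference $d=U'-U$ of two states. Suppose $\omega$ solves (5) and $\omega'$ has residual $R=\dot U'-\Pi_{\omega'}U'^2$. Since $\dot U_k=H_k-\mathrm{Re}(H_k\bar\omega_k)\omega_k$,

$$\tfrac12\tfrac{d}{dt}\|d\|^2\le\int(U+U')d^2+\tfrac12(h+h')\|d\|^2+\langle R,d\rangle.\tag{7}$$

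Next, for any two states and any $0\le\phi\le1$,

$$\int\phi\,d^2\le\tfrac12\Big(1+\Gamma\!\int\phi\Big)\|d\|^2,\qquad \Gamma=\sup_x\Big|\frac1N\sum\omega_k\omega_k'e^{ikx/N}\Big|.\tag{8}$$

Indeed, $d_k=-\omega_k\omega_k'\bar d_k$, so $d$ is fixed by the orthogonal projection $w_k\mapsto\frac12(w_k-\omega_k\omega_k'\bar w_k)$. The projection of $\phi d$ has squared norm at most $\frac12(\|\phi d\|^2+\Gamma\|\phi d\|_1^2)$, and Cauchy–Schwarz gives (8).

Finally, define the expansion rate and its accumulated factor,

$$\gamma=h+\max\Big\{\tfrac12\|U\|_\infty,\ \sup_d\frac{2\int Ud^2}{\|d\|^2}\Big\},\qquad G(t)=\exp\int_0^t\gamma.\tag{9}$$

The supremum runs over differences of two states within distance $N^{1/8}$ of $U$. By (7), two solutions obey $\|d(t)\|\le\sqrt{GG'}\,\|d(0)\|$ while they remain that close.

## III. Fixed Points and Their Stability

We first show that high coherence is enough for exact alignment.

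**Proposition 1.** *There is $\eta_0>0$ such that, for large $N$, almost every solution that reaches $\mathcal C\ge1-\eta_0$ converges to an aligned state.*

*Proof.* An analytic gradient flow on a torus converges to a fixed point, by Łojasiewicz's theorem. By the center-stable manifold theorem, linearly unstable fixed points attract a null set. Consider therefore a fixed point with nonpositive Hessian and $\mathcal C\ge1-\eta_0$, so that $\sum|e^{i\sigma_{jk}}-1|^2\le C\eta_0N^2$. We use a self-correction argument of the kind in [9].

Fix $k$ and put $\pi_l=\omega_l\omega_{k-l}$ for $l\in[k-N,N]\setminus\{0,k\}$. If $0<|l-l'|\le N$, then

$$|\pi_l-\pi_{l'}|\le|\omega_l\bar\omega_{l'}-\omega_{l-l'}|+|\omega_{k-l'}\bar\omega_{k-l}-\omega_{l-l'}|.$$

Sum the squares over pairs in the first, middle and last halves of the range of $l$. These blocks overlap, so $\sum_l|\pi_l-\pi_*|^2\le C\eta_0N$ for one unit number $\pi_*$.

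The sum $\sum_la_la_{k-l}\pi_l\bar\omega_k$ is real by stationarity, and it is at least $-C$ because $\partial_k^2V\le0$. Hence $\pi_*=\omega_k+O(\sqrt{\eta_0})$. Thus *every* $k$ satisfies $\sum_l|\omega_{l+k}-\omega_l\omega_k|^2\le C\eta_0N$.

Given $j+k\le N$, compare the steps $l\to l+j\to l+j+k$ with the direct step, averaging over the at least $N-2$ admissible $l$. This gives $|e^{i\sigma_{jk}}-1|\le C\sqrt{\eta_0}$ for every triad.

Lift the phases to $\mathbb R$ so that all $\sigma_{j1}$ are this small. The identity $\sigma_{j,k+1}=\sigma_{jk}+\sigma_{j+k,1}-\sigma_{k1}$ shows inductively that all $\sigma_{jk}$ are. Then

$$0=\sum\Delta_k\partial_kV=-\sum a_ja_ka_{j+k}\,\sigma_{jk}\sin\sigma_{jk}$$

forces every $\sigma_{jk}=0$. ∎

Equation (3) has a distinguished self-similar profile. Put

$$\kappa=\sup_{\rm PW}\frac{\int v^3}{\|v\|^3},\qquad m(v)=\kappa\|v\|,\qquad J(v)=\frac{\int v^3}{\kappa\|v\|^3}.$$

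Banach's theorem on symmetric forms gives $|\int v_1v_2v_3|\le\kappa\|v_1\|\|v_2\|\|v_3\|$. Testing $\|Pv^2\|\le\kappa\|v\|^2$ with $\hat v=1$ gives $\kappa\ge\sqrt{7/6}$, and the sup-norm bound gives $\kappa\le\sqrt2$. Appendix A proves the following.

**Proposition 2.** *(a) Up to translation and scaling, $J$ has a unique maximizer $Q$, normalized by $PQ^2=Q$. It has $m(Q)=1$, and $f=\hat Q$ is positive, even and Lipschitz on $[-1,1]$. For some $0<\nu<\frac12$,*

$$\int Qw^2\le\nu\|w\|^2\quad\text{for all } w\in{\rm PW},\ w\perp Q,\ \partial_xQ.\tag{10}$$

*(b) The set $\mathcal O$ of minimizers in (4) is nonempty and compact modulo translations, and minimizing sequences approach it. As $T\to T_A$, $S_Tv/m(S_Tv)$ approaches the translates of $Q$, uniformly for $v\in\mathcal O$.*

## IV. Escape from the Incoherent State

Appendix B defines a set of *regular* initial data whose probability tends to one. Appendix C shows that their fastest spike follows an optimal solution of (3).

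**Proposition 3.** *Each regular datum has a time $t_1=(T_A+o(1))/\ell$, an amplitude $\mu(t)\ge c\ell$ with $\mu(t_1)=\ell^6$, a site $x\in\ell^{-1}\mathbb Z$, and a spike $v_*(t)\in{\rm PW}$ with the following properties. Put $\vartheta=C(\ell/\mu)^c+\delta$. For $t\le t'\le t_1$:*

*(a) $\ln[\mu(t')/\mu(t)]=\frac12\int_t^{t'}\mu+O(\vartheta(t))$, and $\int_t^{t_1}\mu\vartheta\le C\vartheta(t)+\delta$.*

*(b) $\gamma\le(1+\delta)\mu+C\ell$.*

*(c) $\|v_*-\mu Q_x\|\le\vartheta\mu$, and $|U-v_*|\le\delta\mu$ within distance $\rho$ of $x$.*

*(d) For some $v\in\mathcal O$ and each fixed $T_0<T_A$, we have $\mu=O(\ell)$ and $v_*(t)=\ell S_{\ell t}v+o(\ell)$ on $[0,T_0/\ell]$.*

Several spikes could still be tied. To exclude this, we show that a very small advantage given to the leader always produces locking. Let $\Phi_s^{q,x}$ be the flow of $\partial_sU=2\Pi_\omega q_x^N$, which plants a seed of shape $q$ at $x$. Appendix D proves the following.

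**Proposition 4.** *Fix $0<\eta<\frac12$. There is a finite set of shapes $q$, independent of $N$, such that for large $N$ every regular $\omega$ has a label $(q,x)$, $x\in\ell^{-1}\mathbb Z$, with these properties for all $s\in[\ell^{-3},\ell^{-1}]$:*

- *the Jacobian of $\Phi_s^{q,x}$ at $\omega$ is at least $c$;*
- *the solution from $\Phi_s^{q,x}\omega$ reaches $\mathcal C=1-\eta$ before $t=(1+\eta)T_A/\ell$;*
- *when it first does so, every maximum point of its field is within distance $C$ of $x$.*

*Proof of the Theorem.* We may take $\eta<\min(\eta_0,\frac12)$. Let $\mathcal B$ be the set of regular data with $\mathcal C<1-\eta$ at time $(1+\eta)T_A/\ell$, and split it by label into sets $\mathcal B_{q,x}$.

For one label, the images $\Phi^{q,x}_{j\ell^{-3}}\mathcal B_{q,x}$, $1\le j\le\ell^2$, are disjoint. Otherwise the group property would make one point of $\mathcal B_{q,x}$ a seeded copy of another, contradicting Proposition 4. Each image has probability at least $c\,\mathbb P(\mathcal B_{q,x})$.

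By the last assertion of Proposition 4, a datum can belong to images with at most $C\ell$ different labels. Summing over images and labels gives

$$c\,\ell^2\,\mathbb P(\mathcal B)\le C\ell .$$

Hence $\mathbb P(\mathcal B)\to0$. Monotonicity of $\mathcal C$ gives the late-time bound, and Proposition 1 gives alignment. For $t\le(1-\eta)T_A/\ell$, Proposition 3(b,d) gives $|\mathcal C|\le C\ell/\sqrt N$. ∎

## V. Discussion

Since $\mathcal T(v)\ge2/m(v)$ by (A1) below, and $\mathcal T(Q)=2$,

$$\frac{2}{\kappa A(0)}\le T_A\le2\|Q\|_A .$$

For $A=1$ the bounds agree, and $\tau_*=\sqrt2/(g\kappa\sqrt{N\ln N})$. The exponential spectrum simulated in [2] corresponds to $A(p)=e^{-5|p|}$.

Reference [3] takes $g$ proportional to $1/N$. In those units the disorder-free incoherent state survives for a time of order $\sqrt{N/\ln N}$. It therefore looks permanent if $N\to\infty$ is taken first, although a large finite comb leaves it with high probability.

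The theorem concerns the reduced model, and we do not justify its derivation from the LLE. Nor do we prove that almost every initial condition synchronizes at fixed $N$. Our estimates improve only with $\ln N$, so they do not certify the accuracy of $\tau_*$ for a particular comb.

## VI. Summary and Outlook

We have shown that the ternary phase model starts itself from random phases with probability tending to one, and that it locks at a sharply defined time. The envelope sets that time through (4), while the growing spike acquires a shape $Q$ common to all envelopes. Frequency disorder and evolving modal powers remain to be treated.

## Appendix A: The Spike Equation

With $u=v/m$, Eq. (3) gives

$$\partial_T(1/m)=-J/2,\qquad \partial_TJ=\tfrac32\kappa^2m\,\|Pu^2-Ju\|^2 .$$

Thus $1/m$ is concave, and

$$\frac2{\mathcal T(v)-T}\le m(S_Tv)\le\frac{m(v)}{1-T/\mathcal T(v)}.\tag{A1}$$

**Monotone spectra.** Let $\mathcal K$ be the invariant cone of nonzero $v$ with $\hat v$ nonnegative, even and non-increasing in $|p|$. There $J>0$, so solutions blow up and $\int m\,dT=\infty$. Along a sequence of times, $Pu^2-Ju\to0$. The transforms of $Pu^2$ are bounded and monotone in $|p|$, so Helly's theorem gives a limit $u/J\to Q\in\mathcal K$ with $PQ^2=Q$.

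For any such $Q$, $f=f*f$ on $[-1,1]$. Since $f$ is bounded and of bounded variation, it is Lipschitz there. It is positive because positivity near $p/2$ implies positivity at $p$. The compact operator $Lw=P(Qw)$ is convolution with $f$. It satisfies $LQ=Q$ and $L\partial_xQ=\frac12\partial_xQ$, and positivity gives $\|L\|=1$.

On odd functions of $p$, $L$ has kernel $f(p-p')-f(p+p')\ge0$ on $(0,1)^2$. This is positive near the diagonal, and $pf(p)$ is a positive eigenfunction. By the Perron–Frobenius theorem, $\frac12$ is simple and equals the norm of $L$ on odd functions.

Now let $w(p)$ be an even eigenfunction with eigenvalue $\lambda\ge\frac12$, and let $\Psi(p)=\int_0^pw$. Integrating the eigenvalue equation gives

$$(\lambda-L)\Psi=\Psi(1)\psi,\qquad \psi(p)=\int_{1-p}^1f>0\quad(0<p\le1).$$

If $\lambda=\frac12$, pairing with $pf$ gives $\Psi(1)=0$. Then $\Psi\propto pf$, so $\Psi=0$. If $\lambda>\frac12$, then $\Psi=\Psi(1)\sum_{n\ge0}\lambda^{-n-1}L^n\psi$. Evaluating at $p=1$ gives an equation strictly monotone in $\lambda$, so the only solution is $\lambda=1$, $w\propto f$. This proves (10).

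By (10), the ray of $Q$ is a nondegenerate local maximum of $J$ among even functions. It therefore attracts a relatively open subset of $\mathcal K$. These basins cover the connected set $\mathcal K$, so there is only one such $Q$.

**Maximizers.** Suppose $m(v_n)=1$ and $J(v_n)\to1$. Since $\int v_n^3\le\|v_n\|_\infty\|v_n\|^2$, suitable translates have a nonzero weak limit $v$. Convergence is locally uniform, so both $\int v_n^3$ and $\|v_n\|^2$ split asymptotically between $v$ and $v_n-v$. With $\alpha=m(v)^2$ this gives $1\le\alpha^{3/2}+(1-\alpha)^{3/2}$. Hence $\alpha=1$ and convergence is strong.

Let $v^*$ have as its transform the symmetric decreasing rearrangement of $|\hat v|$. By Riesz's inequality, $v^*$ is a maximizer whenever $v$ is. Therefore $J(Q)=m(Q)=1$.

Equality in Riesz's inequality, for three sets whose measures satisfy the strict triangle inequalities, forces them to be intervals [10]. Applied to neighboring level sets of the even function $|\hat v|$, this gives $|\hat v|\propto f$. Equality in $|\hat v*\hat v|\le|\hat v|*|\hat v|$ then makes the phase of $\hat v$ linear. This proves Proposition 2(a).

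**Fastest blow-up.** Let $v_n$ be minimizing in (4). We cannot have $\|v_n\|_\infty\to0$, since $v_n$ would be almost stationary. After translation, $v_n=v+w_n$ along a subsequence, with $v\ne0$, $w_n\rightharpoonup0$ and $\|v\|_A^2+\|w_n\|_A^2\le1+o(1)$.

If $\|w_n\|$ stays away from zero, both norms are at most $1-c$. By scaling and (A1), both solutions stay bounded until some fixed time beyond $T_A$. The map $v\mapsto Pv^2$ is weakly continuous on bounded sets, so $S_Tw_n\rightharpoonup0$ and $\|S_Tv\cdot S_Tw_n\|\to0$. Their sum then approximates $S_Tv_n$ beyond $T_A$, a contradiction. Thus $v_n\to v$, and $v\in\mathcal O$ by lower semicontinuity of $\mathcal T$.

For $v\in\mathcal O$, monotonicity of $A$ gives $\|v^*\|_A\le1$. Each Picard iterate of (3) is a positive combination of iterated truncated convolutions. By the Brascamp–Lieb–Luttinger inequality [11], rearranging the datum cannot decrease its norm. Hence $\|S_Tv\|\le\|S_Tv^*\|$ and $\mathcal T(v^*)=T_A$. Since $J(S_Tv^*)\to1$,

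$$\int_T^{T_A}J(S_{T'}v)\,dT'=\frac2{m(S_Tv)}\ge\frac2{m(S_Tv^*)}=(1-o(1))(T_A-T).$$

So $J(S_Tv)$ increases to one, uniformly on $\mathcal O$ by Dini's theorem. This proves Proposition 2(b).

**Perturbations.** Suppose $\dot v=P(\frac12v^2+Bv)$ with $\int\|B\|_\infty dt\le\delta$, and $v/m$ starts within a small fixed distance $\theta_0$ of a translate of $Q$. Write $v=a(Q+w)_y$ with $w\perp Q,\partial_xQ$. Projecting the equation and using (10) gives

$$|\dot a/a-a/2|+|\dot y|\le C(a\|w\|^2+\|B\|_\infty),\qquad \tfrac d{dt}\|w\|\le-ca\|w\|+C\|B\|_\infty .$$

If $x$ is the final value of $y$, then throughout the evolution

$$\|v/m-Q_x\|\le Ce^{-c\int m\,dt}+\delta,\qquad J\ge\tfrac12.\tag{A2}$$

## Appendix B: Regular Initial Data

A datum is *regular* if it satisfies (B1)–(B4) below. We show that each holds with probability tending to one.

**Initial clusters.** Put $U^0=\sum\omega_k(0)\varphi_k$. For real $w$,

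$$\ln\mathbb Ee^{\langle U^0,w\rangle}=\sum_{k\ge1}\ln I_0(2|w_k|)\le\tfrac12\|\Pi w\|^2,$$

and the two sides differ by $O(\sum|w_k|^4)$.

Divide the circle into $N$ cells of length $2\pi$. Let $E$ be a union of at most $n=\lceil\ell\rceil$ cells, of diameter at most $\rho^2$. Gaussian linearization gives

$$\mathbb E\,e^{u\|1_EU^0\|^2/2}\le\det(1-u1_E\Pi1_E)^{-1/2}\le e^{n/(1-u)}.$$

Take $u=1-\ell^{-1/2}$. There are at most $CN\rho^{2n}$ such sets, and $N=e^{\ell^2/2}$. With high probability, all have $\|1_EU^0\|\le(1+\delta)\ell$, and at most $N^{1/8}$ have norm above $0.95\ell$.

For a matching lower bound, fix a unit $w\in{\rm PW}$ with Lipschitz transform. Let $Y_i$ be the inner products of $U^0$ with translates of $w1_{|x|\le\rho}$ spaced $3\rho$ apart. By (6), their pairwise moment generating functions are those of independent standard Gaussians, up to a factor $1+o(1)$, for arguments up to $2\ell$. Put $\lambda=\ell-2\sqrt\ell$ and

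$$\zeta_i=e^{\lambda Y_i-\lambda^2/2}\,1_{|Y_i-\lambda|\le\sqrt\ell}.$$

Chernoff's bound under the tilted law gives $\mathbb E\zeta_i=1-o(1)$. Also $\mathbb E\zeta_i\zeta_j\le1+o(1)$ for $i\ne j$, and $\mathbb E\zeta_i^2\le2e^{(\ell-\sqrt\ell)^2/2}=o(N/\rho)$. By the second moment method, some $Y_i\ge(1-\delta)\ell$.

Call a cell *high* if $U^0$ has norm at least $2\sqrt\ell$ on it. Let $I_j$ be the components of the $2\rho$-neighborhood of the high cells, lifted periodically to the line. Let $E_j$ be the union of the high cells in $I_j$. The upper bound shows that each $E_j$ has fewer than $n$ cells, so $|I_j|\le\rho^2$. Define $v_j(0)$ by applying the multiplier $A1_{[-1,1]}$ to $1_{E_j}U^0$. Then:

**(B1)** All $\|v_j(0)\|_A\le(1+\delta)\ell$, and at most $N^{1/8}$ per period exceed $0.95\ell$. Some $v_j(0)/\ell$ is within $o(1)$ of $\mathcal O$. Moreover, $\|U(0)-\sum1_{I_j}v_j(0)\|_\infty\le\ell^{3/4}$.

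For the second assertion, the other cells contribute only $O(\sqrt\ell\ln\rho)$ to $Y_i$. So some $P(1_{E_j}U^0)/\ell$ is within $\delta$ of a translate of $w$. Now let $\hat w$ approach $\hat v/A$, with $v\in\mathcal O$, slowly as $N$ grows.

For the third, truncate the kernel of the multiplier at distance $\rho$. By (6), the discarded kernel has negligible $L^2$ norm, so the sub-Gaussian bound makes its contribution to $U(0)$ uniformly at most one. The cells that are not high again contribute $O(\sqrt\ell\ln\rho)$.

**Estimates along the flow.** Let $P_\rho$ be convolution with $1_{|x|\le\rho}\,2\sin x/x$. Its norm on $L^2$ and $L^\infty$ is $O(\ln\rho)$. Both $P-P_\rho$ and $\Pi-P_\rho$ have norm $O(\rho^{-1/2})$ from $L^2$ to $L^\infty$. Put $\mathcal N=\dot U-\frac12P_\rho U^2$. For all $t\le2T_A/\ell$ with $G(t)\le\ell^{11}$, we claim:

**(B2)** $|\sum_{l\in I}c_l\varphi_l(x)|\le Cn\ell G$ for all $x$ and all index intervals $I$. Here $c_l=\omega_l^n$ with any $n\ge1$; or $c_l=U_{k+l}$ or $\omega_l^2U_{k-l}$, with $n=1$.

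**(B3)** $\|UX\|\le K\|X\|+\rho^{-1}\sqrt N\|X\|_\infty$ for every bounded $X$. In particular, $\|U^2\|\le CK\sqrt N$.

**(B4)** $\|\mathcal N\|_\infty+\max_k|\dot H_k|\le CK\ell G$, and $h(0)\le C\ell$.

We use concentration on the torus: two sets at distance $r$ have probabilities whose product is at most $e^{-cr^2}$ [12]. Let $\Omega$ be invariant under the shifts $\omega_k\mapsto e^{ik\theta}\omega_k$. Suppose $F$ is $L_0$-Lipschitz for pairs in $\Omega$ at distance at most $\ell^2$, and $F\le F_0$ on at least half of each shift orbit. Then $\Omega\cap\{F\le F_0\}$ carries at least half the probability of $\Omega$. Hence, for any $D$ and a suitable $C$,

$$\mathbb P\big(\Omega\cap\{F>F_0+CL_0\ell\}\big)\le N^{-D}.\tag{B5}$$

We apply this on $\Omega=\{G(t)\le G_0\}$ for dyadic $G_0$. There the flow is $G_0$-Lipschitz in the required sense, by (7) and (9). Polynomially fine grids in $t$ and $x$ make the conclusions simultaneous, because $G$ increases and all derivatives are at most $N^C$.

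Each sum in (B2) is $Cn$-Lipschitz in the current state and has bounded mean square on each orbit. So (B5) proves (B2), the case $n\ge N$ being trivial.

For (B3), let $\chi$ be radial truncation at modulus $K$. From the same datum solve

$$\dot\Delta_k^\circ=a_k^{-1}\,\mathrm{Im}\big(\chi(H_k^\circ)\bar\omega_k^\circ\big),\qquad H_k^\circ=\langle\chi(U^\circ)^2,\varphi_k\rangle .$$

This field is $CK$-Lipschitz and $Kt=o(1)$. Thus $U^\circ(t,x)$ and $H_k^\circ(t)$ are $C$-Lipschitz in the datum; for $H_k^\circ$, use Cauchy–Schwarz and $\|U^\circ\|\le C\sqrt N$. They have mean zero by shift symmetry, and hence sub-Gaussian tails.

Put $\mathcal E=\|U^\circ-\chi(U^\circ)\|+\|H^\circ-\chi(H^\circ)\|_{\ell^2}$. Markov's inequality gives $\int\mathcal E\,dt\le\sqrt Ne^{-cK^2}$ with high probability. Subtracting the equations gives

$$\tfrac d{dt}\|U-U^\circ\|\le(\|U\|_\infty+CK)(\|U-U^\circ\|+\mathcal E).$$

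Here $\int\|U\|_\infty\le2\ln G$, and $\|U\|_\infty\le\ell^C$ by (B2). Hence $\|U-\chi(U^\circ)\|\le\sqrt N/\rho$, which proves (B3).

For (B4), restrict $\Omega$ further by the shift-invariant conditions (B2) and (B3). We have

$$2\mathcal N=(\Pi-P_\rho)U^2-\sum\omega_l^2\bar H_l\varphi_l,\qquad \dot H_k=N^{-1/2}\sum_l(U_{k+l}-\omega_l^2U_{k-l})\bar H_l .$$

The term $(\Pi-P_\rho)U^2(x)$ has negligible Lipschitz constant. Every other term has the form $N^{-1/2}\int XU^2$, with $X$ a translate of a sum in (B2). Between two states it changes by at most

$$N^{-1/2}\big(\|X-X'\|\|U'^2\|+(\|XU\|+\|XU'\|)\|d\|\big)\le CK\|d\|.$$

The orbit root mean square of $\mathcal N(x)$ is $O(K\ln\rho)$. The real and imaginary parts of $\pm\dot H_k$ are nonpositive on half of each orbit. So (B5) applies. It applies in the same way to $H_k(0)$.

## Appendix C: Competition between Spikes

For a regular datum, define $v_j(t)\in{\rm PW}$ by

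$$\dot v_j=P(\tfrac12v_j^2+Bv_j),\qquad B=U-\sum_j1_{I_j}v_j,$$

and write $m_j=m(v_j)$. By Proposition 2(b), there are $T'<T_A$ and a fixed-radius neighborhood of $\mathcal O$ on which $\|v\|_A>0.95$ and $S_{T'}v/m$ is within $\theta_0/2$ of a translate of $Q$. Call $j$ a *contender* if $v_j(0)/\ell$ lies in this neighborhood. Let $\mu$ be the largest $m_j$ among contenders.

Let $[0,t_1]$ be the maximal interval on which

$$t\le\frac{2T_A}\ell,\quad \max_jm_j\le\ell^6,\quad \int_0^t\mu\le20\ln\ell,\quad \|B\|_\infty\le\ell^{-1/5}\mu,\quad G\le\ell^{1/10}(\mu/\ell)^2.\tag{C1}$$

We show that only the second condition can saturate.

**Amplitudes.** By (C1), $\int\|B\|_\infty\le\delta$. Gronwall's inequality gives

$$v_j(T/\ell)/\ell=S_T(v_j(0)/\ell)+O(\delta)\tag{C2}$$

while the right side stays bounded. After time $T'/\ell$, (A2) applies to every contender. Since $\frac d{dt}\ln m_j=\frac12J(v_j)m_j+O(\|B\|_\infty)$, it gives

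$$\|v_j/m_j-Q_{x_j}\|\le C(\ell/m_j)^c+\delta,\qquad \dot\mu=\tfrac12\mu^2(1+O(\vartheta))\ge\mu^2/5 .$$

Integration proves Proposition 3(a), earlier times being covered by the constant in $\vartheta$. In particular,

$$\int_0^t\mu=2\ln(\mu/\ell)+O(1),\qquad \int_0^t\mu^2\le C\mu(t).\tag{C3}$$

For fixed small $\varepsilon$, the near-optimal cluster in (B1) has $m_j\ge\ell/\varepsilon$ at time $(T_A-\varepsilon)/\ell$, by (A1) and (C2). Then $\dot\mu\ge\mu^2/5$ gives $t_1\le(T_A+o(1))/\ell$. Non-contenders have $\mathcal T(v_j(0)/\ell)\ge T_A+c$, so they satisfy $m_j\le C\ell$ throughout. Consequently $\frac12\|U\|_\infty\le\mu+C\ell$.

**Localization.** Each $v_j$ solves a linear equation with potential $\frac12v_j+B$, whose sup norm has time integral $O(\ln\ell)$. The projection $P$ is a combination of modulated Hilbert transforms, so it is bounded on $L^2$ with weight $(1+|x-x_0|)^{1/2}$. Apply this separately to the initial contribution of each cell of $E_j$. The norm of $v_j$ beyond distance $\rho/2$ from $E_j$ is then at most $\ell^C\rho^{-1/4}$. Since $v_j=Pv_j$, its values beyond distance $\rho$ are negligible.

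**Background.** With $g_j=v_j^2+2Bv_j$, we have exactly

$$\dot B=\tfrac12P_\rho B^2+\mathcal N+\tfrac12\sum_j\big[P_\rho(1_{I_j}g_j)-1_{I_j}Pg_j\big].$$

Up to a negligible error, restrict $g_j$ to the $\rho$-neighborhood of $E_j$. The bracket becomes $1_{I_j}(P_\rho-P)g_j$, which is negligible. At most two brackets are nonzero at any point. By (B1), (B4) and (C3),

$$\|B\|_\infty\le\ell^{3/4}+C(\ell^{-2/5}\ln\rho+\ell^{-4/5})\mu<\tfrac12\ell^{-1/5}\mu,\qquad h\le C\ell+\delta\mu .$$

**Expansion rate.** Let $\phi_j$ be $1_{I_j}$ convolved with the unit-mass Fejér kernel of bandwidth $\rho^{-1/2}$. Then $\phi_j\ge0$, $\sum\phi_j\le1$, and $1-\phi_j$ is negligible within $\rho$ of $E_j$. For $d$ as in (9), the function $\phi_jd$ has bandwidth $1+\rho^{-1/2}$. Hence

$$\int v_j(\phi_jd)^2\le(1+\delta)m_j\|\phi_jd\|^2.$$

Put $\phi=\sum\phi_j^2$, summed over contenders. Localization gives

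$$\int Ud^2\le(1+\delta)\mu\int\phi\,d^2+(\delta\mu+C\ell)\|d\|^2.$$

By (B1), $\int\phi\le\rho^2N^{1/8}$, and by (B2), $\Gamma\le CN^{-3/8}$. So (8) bounds $\int\phi\,d^2$ by $\frac12(1+\delta)\|d\|^2$. This proves Proposition 3(b), and (C3) then gives $G\le C(\mu/\ell)^2$.

All other conditions in (C1) are now strict, so $\mu(t_1)=\ell^6$. Equation (C2) gives $t_1\ge(T_A-o(1))/\ell$.

Take for $v_*$ a cluster leading at $t_1$, and round its $x_j$ to the grid. Integrating $\frac d{dt}\ln m(v_*)\le\frac12\mu+\|B\|_\infty$ backward and using (a) gives $m(v_*)\ge e^{-C\vartheta}\mu$. Localization places $x$ within $\rho$ of $E_j$, which proves (c).

Finally, $v_*(0)/\ell$ is within $o(1)$ of $\mathcal O$, since otherwise $v_*$ would remain $O(\ell)$ until $t_1$. With (C2), this proves (d). ∎

## Appendix D: Growth of a Seeded Spike

**The macroscopic orbit.** We need a real even solution of

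$$\partial_\xi M=\tfrac12(1-M^2/A^2)\,M*M\quad\text{on }[-1,1]\tag{D1}$$

with $M=\epsilon f+O(\epsilon^3)$ in Lipschitz norm as $\epsilon=-2/\xi\downarrow0$. Substituting $M=\epsilon(f+w)$ gives

$$\epsilon\,\partial_\epsilon w=(2L-1)w+w*w-\epsilon^2A^{-2}(f+w)^2\,[(f+w)*(f+w)].$$

Two applications of $L$ map square-integrable functions to Lipschitz ones, so its powers are bounded in Lipschitz norm. Thus $\|u^{2L-1}\|\le Cu$ for $u\ge1$. Duhamel's formula from $\epsilon=0$ is therefore a contraction in $\sup\epsilon^{-2}\|w\|_{\rm Lip}$ for small $\epsilon$. The resulting $M(\xi)$ is positive, remains Lipschitz, and increases uniformly to $A$ as $\xi\to\infty$.

**Deforming the background.** Let $\omega(t)$ be the regular solution. Take any $M$ with $M(-p)=\overline{M(p)}$, Lipschitz norm $O(\epsilon)$ and $|M/A|\le1-c$. Define

$$z_k=\frac{M(k/N)}{a_k}e^{-iky/N},\quad \tilde\omega_k=\frac{\omega_k+z_k}{1+\bar z_k\omega_k},\quad Z=\sum a_kz_k\varphi_k,\quad b=\sqrt N\epsilon .$$

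Write $\tilde U=U+Z+W$. Expand $\tilde\omega=z+(1-|z|^2)\sum_{n\ge1}(-\bar z)^{n-1}\omega^n$, sum by parts in $k$, and use (B2). This gives

$$\|Z\|+\|W\|\le Cb,\qquad \|W\|_\infty\le\ell^C\epsilon,\qquad |\tilde h-h|\le C\epsilon(b+\ell^C).\tag{D2}$$

The last bound uses $\tilde\omega-\omega=z-\bar z\omega^2+O(\epsilon^2)$ and the last two sequences in (B2).

Let $D$ be the time derivative through $\omega$ alone. Both $D\tilde U$ and $\Pi_{\tilde\omega}U^2$ differ from $\dot U$ by $O(\epsilon\|U^2\|)=O(Kb)$. Also $\|UW\|\le CKb$ by (B3). Therefore, in $L^2$,

$$\Pi_{\tilde\omega}\tilde U^2=D\tilde U+\Pi_{\tilde\omega}(Z^2+2UZ)+O\big(b(K+\ell^C\epsilon)\big).\tag{D3}$$

A variation of the parameters gives

$$\partial\tilde U=2\Pi_{\tilde\omega}\partial Z+O(\epsilon\|\partial Z\|).\tag{D4}$$

For real $z$ we have exactly $\partial_z\tilde\omega=(1-\tilde\omega^2)/(1-z^2)$. So along (D1),

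$$\Pi_{\tilde\omega}Z^2=\sqrt N\,\partial_\xi\tilde U+O(\epsilon^2),\qquad \sqrt N\,\partial_\xi=\tfrac12b^2\partial_b,\qquad Z=bQ_y^N+O(b\epsilon^2).\tag{D5}$$

Let $U'$ be the seeded solution, $e=U'-\tilde U$ and $r=\|e\|/b$. While $r\le C$ and $b\le N^{1/9}$, Eqs. (7) and (9) give

$$\tfrac d{dt}\|e\|\le(\gamma+Cb)\|e\|+\|R\|,\tag{D6}$$

where $R$ is the residual of $\tilde U$. We follow $U'$ through four stages. The constants are chosen in this order: $\epsilon_0$ small, $\Lambda$ large, $\theta$ small, $\theta'$ small.

**Stage 1: linear growth.** Choose $T_0<T_A$ so that $\vartheta(t_0)\le\theta$ at $t_0=T_0/\ell$. By Proposition 3(c,d), the translate $v_{-x}$ lies in a fixed compact subset of $\mathcal O$. Take a finite $\theta'$-net for this subset, made of functions with Lipschitz transforms, and let $w$ be the element nearest $v_{-x}$. Put $q(T)=\partial_TS_Tw$. The seed shape is $q(0)$.

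The divergence of the seeding field is $-\sum a_k^{-1}(q_x^N)_k\bar\omega_k$. It is $O(\ell)$ by (B2) and changes by $O(s)$ along the seeding flow. This proves the Jacobian bound for $s\le1/\ell$.

Take $M=sN^{-1/2}\hat q(\ell t)$ and $y=x$, so that $\|e(0)\|=o(s)$. Since $\partial_Tq=P(q\,S_Tw)$, Eqs. (6), (D3), (D4) and Proposition 3 give $\|R\|\le C_\theta(\theta'+o(1))\ell s$. By (D6), $\|e(t_0)\|\le C_\theta(\theta'+o(1))s$. Moreover,

$$q(T_0)=\tfrac12P(S_{T_0}w)^2=\tfrac12(\mu(t_0)/\ell)^2\,(Q+O(\theta)).$$

For small $\theta'$ we can therefore switch to the orbit (D1), with $b(t_0)=\frac12s(\mu(t_0)/\ell)^2$ and $r\le C\theta$.

**Stage 2: overtaking.** Keep $y=x$ and set $\dot b=\mu b+\frac12b^2$. Proposition 3(c) gives $\Pi(UZ)=\mu bQ_x^N+O(\vartheta\mu b)$. Hence $\|R\|\le C\vartheta\mu b$, and

$$\dot r\le(\gamma-\mu+Cb)r+C\vartheta\mu .$$

By Proposition 3(a), $b/\mu$ grows between any two times by a factor at least $\frac12\exp(\frac12\int\mu)$. Thus $b/\mu\ge cs\mu/\ell^2$. Since $s\ge\ell^{-3}$, this ratio reaches $\Lambda$ while $\mu\le C\Lambda\ell^5$, which is before $t_1$.

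Until then $\int b\le4\Lambda$, $\int(\gamma-\mu)_+\le C$ and $\int\vartheta\mu\le C\theta$. So $r\le e^{C\Lambda}\theta$, which is small.

**Stage 3: self-similar growth.** Continue until $\epsilon=\epsilon_0$, now choosing $(b,y)$ so that $e\perp\partial_b\tilde U,\partial_y\tilde U$. By (D4) and (B2), the Gram matrix of $\partial_b\tilde U$ and $b^{-1}\partial_y\tilde U$ is

$$2\,\mathrm{diag}(\|Q\|^2,\|\partial_xQ\|^2)+O(\epsilon)+o(1).$$

Second derivatives of $\tilde U$ in $(\ln b,y)$ are $O(b)$, and mixed derivatives with $D$ are $O(Kb)$. The choice is therefore possible while $r$ is small. The vector fields at $U'$ and $\tilde U$ differ by $O(b\|e\|)$. Differentiating the orthogonality conditions and using (D3) gives

$$|\dot b/b-b/2|+|\dot y|\le C(br+\mu+\ell^C\epsilon).\tag{D7}$$

Fix $\nu'\in(\nu,\frac12)$. We claim that, for small $\epsilon_0$ and large $N$,

$$2\int Q_y^Ne^2\le\nu'\|e\|^2.\tag{D8}$$

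Otherwise take a violating sequence with $N\to\infty$ and $\epsilon\to0$. Along a subsequence, $e(\cdot+y)/\|e\|$ converges locally uniformly to some $w\in{\rm PW}$. Here $\Gamma\to0$, so (8) gives $\|w\|^2\le\frac12$. Since $|(e-\Pi_{\tilde\omega}e)_k|\le C|e_k|^2$, the orthogonality conditions and (6) give $w\perp Q,\partial_xQ$. By (6) and (10), the normalized left side of (D8) tends to $2\int Qw^2\le\nu$, a contradiction.

In (7), the terms containing $\dot b$ and $\dot y$ drop out by orthogonality. Using (D2), (D3) and (D8),

$$\tfrac d{dt}\|e\|\le\big[\nu'+C(\epsilon+r+\mu/b)+o(1)\big]b\|e\|+Cb(\mu+\ell^C\epsilon).$$

While $r$ and $\mu/b$ are small, this and (D7) give

$$\dot b\ge b^2/4,\qquad \dot r\le-c\,br+C(\mu+\ell^C\epsilon).$$

The stage therefore lasts at most $C/(\Lambda\mu)$, with $\mu$ taken at its start. By Proposition 3(a), $\mu$ changes by less than a factor of two, so we remain before $t_1$ and $\mu/b$ stays small.

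The forcing has integral at most $C/\Lambda+o(1)$. Hence $r$ stays small, $\int br\le C$, and $|y-x|\le C$. Once $b\ge N^{1/4}$, the forcing is $o(b)$, while the remaining integral of $b$ tends to infinity. Thus $r=o(1)$ when $\epsilon=\epsilon_0$. At that time $\mathcal C\le C\epsilon_0<\frac12$.

**Stage 4: saturation.** Freeze $y$ and set $\dot\xi=\sqrt N$, until $M$ is as close to $A$ as $\eta$ requires. This takes time $O(N^{-1/2})$, so it also ends before $t_1$. Estimates (D2), (D3) and the first relation in (D5) hold with $\epsilon$ replaced by one. They give $\|R\|\le\ell^C\sqrt N$.

The vector field (5) is globally $C\sqrt N$-Lipschitz. Hence $\|e\|=o(\sqrt N)$ and $\|U'-Z\|_\infty=o(\sqrt N)$ throughout this stage. Since $\|U'-Z\|\le C\sqrt N$, we also have $\|U'-Z\|_3=o(\sqrt N)$, and so

$$\mathcal C=\frac{\langle M*M,M\rangle}{\langle A*A,A\rangle}+o(1).$$

The coherence therefore first reaches $1-\eta$ in this stage, before $t_1=(T_A+o(1))/\ell$. Finally, $Z(y)\ge c\sqrt N$, and $|Z|\le C\sqrt N/(1+|\cdot-y|)$ by (6). Every maximum point of $U'$ is thus within a bounded distance of $y$, and hence of $x$. This proves Proposition 4. ∎

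## References

[1] Y. H. Wen, M. R. E. Lamont, S. H. Strogatz and A. L. Gaeta, Phys. Rev. A **94**, 063843 (2016).

[2] H. Taheri, P. Del'Haye, A. A. Eftekhar, K. Wiesenfeld and A. Adibi, Phys. Rev. A **96**, 013828 (2017).

[3] N. DeTal, H. Taheri and K. Wiesenfeld, "Synchronization behavior in a ternary phase model," arXiv:1903.09930.

[4] T. Bendory, N. Boumal, C. Ma, Z. Zhao and A. Singer, "Bispectrum inversion with application to multireference alignment," arXiv:1705.00641.

[5] Z. Fan, Y. Sun, T. Wang and Y. Wu, arXiv:2004.00041; Z. Fan, R. R. Lederman, Y. Sun, T. Wang and S. Xu, arXiv:2107.01305.

[6] B. Ya. Zel'dovich and T. I. Kuznetsova, Sov. Phys. Usp. **15**, 25 (1972).

[7] A. Sen and B. Virág, Ann. Probab. **41**, 4050 (2013).

[8] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).

[9] M. Blum, M. Luby and R. Rubinfeld, J. Comput. Syst. Sci. **47**, 549 (1993).

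[10] A. Burchard, Ann. of Math. **143**, 499 (1996).

[11] H. J. Brascamp, E. H. Lieb and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).

[12] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).
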